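\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\makeatletter \@addtoreset{equation}{section}\makeatother

\title{\bf QUANTUM BOUNDED SYMMETRIC DOMAINS: BERGMAN AND HARDY KERNELS OF
HOMOGENEOUS BUNDLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CD}{C(\overline{\mathbb D})_q}
\newcommand{\Uk}{U_q\mathfrak{k}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}
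\newcommand{\rem}{\refstepcounter{theorem}{\sc Remark \thetheorem.} }

\begin{document}
\maketitle

\section{Introduction}

Shklyarov, Sinel'shchikov and Vaksman \cite{SSV} computed the weighted
Bergman kernels of the quantum $m\times n$ matrix ball for $\lambda>m+n-1$.
Here we treat every irreducible quantum bounded symmetric domain, the
exceptional ones included, and every irreducible homogeneous vector bundle on
it. We also find the exact range of the reproducing formula.

The bundles are indexed by highest weights $\Lambda$. Put
$\lambda=(\Lambda,\alpha_0)$, where $\alpha_0$ is the noncompact simple root,
and let $r,a,p$ be the rank, the multiplicity and the genus of the domain. The
Bergman space is nonzero precisely when $\lambda>p-1$. Its kernel
$\cK_\Lambda$ is given by a product formula in which a monodromy operator takes
the place of the number $q^{2\lambda}$ of \cite{SSV} (theorems \ref{bergman}
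and \ref{product}). The formula makes sense for all $\lambda$. We prove
(theorem \ref{range}) that $\cK_\Lambda$ reproduces holomorphic polynomials
with respect to some positive integral over the closed domain if and only if
$$\lambda>p-1\qquad\text{or}\qquad \lambda=p-1-(j-1)a/2,\quad 1\le j\le
r_\Lambda,$$
with an integer $r_\Lambda\le r$ that is read off the Dynkin diagram.

The earlier $q$-analogues of these kernels that we know of concern line
bundles. For matrix balls, Vaksman \cite{V2} obtained the Cauchy--Szeg\"o
formula, and a Faraut--Kor\'anyi expansion for square matrices is in
\cite{SZ}. Bershtein \cite{B} announced the Bergman and Cauchy--Szeg\"o
kernels in type $C_n$. The introduction to \cite{V} mentions such kernels in
an unpublished draft, which we have not seen. On the algebraic side, see
\cite{Kam} for contravariant forms in the scalar case and \cite{J} for
unitarity. For $q=1$ the condition $\lambda>p-1$ is Harish-Chandra's
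\cite{HC}, vector-valued Hardy spaces on boundary orbits were constructed by
Inoue \cite{I}, and the scalar case of theorem \ref{range} is the subnormality
theorem of \cite{BM,AZ} (see also \cite{KM}).

Throughout, $0<q<1$. The facts on quantum domains that we take from
\cite{SV,V} are listed in section 2. The results of \cite{SSV} are not used.

\section{The Fock representation}

Let $\mathfrak g$ be a simple Lie algebra and $\alpha_0$ a simple root with
coefficient 1 in the highest root. Normalize $(\alpha_0,\alpha_0)=2$. Let
$\varpi$ be the corresponding fundamental weight and $\mathfrak k$ the Levi
subalgebra obtained by deleting the node 0. Denote by $R_n$ and $R_c$ the sets
of positive roots with $(\varpi,\beta)=1$ and $(\varpi,\beta)=0$. Let $\rho$,
$\rho_c$ be the half sums of all positive roots and of $R_c$, and let
$\eta\mapsto\eta^\circ$ be the longest element of the Weyl group of
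$\mathfrak k$. Let $\gamma_1,\dots,\gamma_r$ be Harish-Chandra's strongly
orthogonal roots, starting from the highest root $\gamma_1=\alpha_0^\circ$.
With $d={\rm card}\,R_n$ one has $\rho+\rho^\circ=p\varpi$ and
\begin{equation}\label{inv}
(\rho,\gamma_i)=p-1-(i-1)a,\qquad d/r=p-1-(r-1)a/2\ge1+(r-1)a/2 .
\end{equation}
If $r=1$ we put $a=2$. For a partition $\bm=(m_1,\dots,m_r)$ set
$$t=q^a,\qquad (u)_\bm=\prod_i(ut^{1-i};q^2)_{m_i},\qquad
\delta(\bm)=\sum_i(i-1)m_i .$$

The operator $q^\eta$ multiplies a vector of weight $\eta'$ by
$q^{(\eta,\eta')}$. The generators of $U_q\mathfrak g$ are $E_i$, $F_i$,
$K_i^{\pm1}=q^{\pm\alpha_i}$, with $\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and
$\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$. The subalgebra $\Uk$ is
generated by all $K_i^{\pm1}$ and by $E_i,F_i$ with $i\ne0$, and
$E_i^*=K_iF_i$ for $i\neq0$. Unless otherwise stated, `module' and `morphism'
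refer to $\Uk$. The simple finite dimensional unitary module of highest weight
$\Lambda$ is $W_\Lambda$. We always write
$$\Lambda=\mu+\lambda\varpi,\qquad u=q^{2\lambda},$$
where $\lambda\in\mathbb R$, and $\mu$ is dominant integral with
$(\mu,\alpha_0)=0$.

Let $\sigma=\sigma_{X,X'}:X\otimes X'\to X'\otimes X$ be the braiding of
modules \cite{CP} for which
\begin{equation}\label{ext}
\sigma(x\otimes x')=\begin{cases}q^\eta x'\otimes x,& x\text{ a lowest vector
of weight }\eta,\\ x'\otimes q^\eta x,& x'\text{ a highest vector of weight
}\eta.\end{cases}
\end{equation}
One has $\sigma_{X,X'}^*=\sigma_{X',X}$. The monodromy
$M_{X,X'}=\sigma_{X',X}\sigma_{X,X'}$ acts on $W_{\Lambda''}\subset
W_\Lambda\otimes W_{\Lambda'}$ as
\begin{equation}\label{mon}
q^{c(\Lambda'')-c(\Lambda)-c(\Lambda')},\qquad
c(\Lambda)=(\Lambda,\Lambda+2\rho_c).
\end{equation}
Put $\Gamma=q^{-2\rho}$. If $T$ is an endomorphism of the module $X\otimes
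X'$, then $({\rm id}\otimes\tr)(T(1\otimes\Gamma))$ is an endomorphism of $X$.

Let $A=\mathbb C[\mathfrak p^-]_q$, $\bar A=A^*$, and $\Pol={\rm
Pol}(\mathfrak p^-)_q$ be the algebras of holomorphic, antiholomorphic and all
polynomials on the quantum domain. We use the following facts
\cite{SV,SV2}, \cite[sections 3.3--3.5]{V}.

\smallskip

(A) $A=\bigoplus A_n$ is a graded module algebra generated by
$V=A_1\simeq W_{\gamma_1}$. The weights of $V$ form $R_n$, and $A$ has the
character of the symmetric algebra of $V$. Thus $A=\bigoplus\cP_\bm$, where
$\cP_\bm\subset A_{|\bm|}$ is simple of highest weight $\sum m_i\gamma_i$.

(B) $A$ carries an invariant scalar product $\langle\ ,\ \rangle$ with
$\|1\|=1$. In the completion $\mathcal H$ the $*$-algebra $\Pol$ acts
faithfully by bounded operators, $A$ acting by left multiplication. We
identify $\Pol$ with its image and write $\CD$ for the norm closure. The
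adjoint action of $\Uk$ preserves $\Pol$ and is locally finite there.

(C) $\Pol=A\bar A=\bar AA$ and $\bar A_1A\subset A\bar A_1+A$. If $z\in V$ is
a unit lowest vector (its weight is $\alpha_0$), then
\begin{equation}\label{wick}
z^*(fg)=z^*(f)\,g+(K_0f)\,z^*(g),\qquad f,g\in A .
\end{equation}

\smallskip

Property (C) is the definition of the product in $\Pol$ by the invertible
R-matrix of $U_q\mathfrak g$. On $z^*\otimes f$ that R-matrix has only two
terms, since $E_iz^*=0$ for $i\ne0$ and $E_0z^*$ is a constant.

Let $\mm:A\otimes A\to A$ be the multiplication and $L$ its restriction to
$V\otimes A$. Then $L^*g=\sum v_k\otimes v_k^*(g)$ for an orthonormal basis
$v_k$ of $V$.

\begin{lemma}\label{low}
i) For any module $X$, the subspace $z\otimes X$ generates $V\otimes X$. Hence
a morphism into $V\otimes X$ with zero $z$-component vanishes.

ii) If $n>0$, then $z^*\otimes1$ annihilates no nonzero submodule of
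$A_n\otimes X$.

iii) If $\cP_\bn$ occurs in $V\otimes\cP_\bm$, then $\bn=\bm+\be_i$ for some
$i$.
\end{lemma}

\pf The formula for $\Delta E_i$ gives i) by induction on the weights of $V$.
Since $L^*$ is injective on $A_n$, ii) follows from i). In iii) the weight
$\sum(n_i-m_i)\gamma_i$ lies in $R_n$ and so has square length at most 2.
\eop

\section{Weighted Bergman spaces}

Fix $W=W_\Lambda$. Operators on $A$ act on the first factor of $A\otimes W$,
whereas $K_0$ acts on both. Define $\iota_w:A\to A\otimes W$ by
$\iota_w(g)=\sigma(w\otimes g)$. For $x=f\otimes w$ put $\hat x=f\iota_w$ and
$x\cdot g=\hat x(g)$. By naturality of $\sigma$ this is a right action of $A$
on $A\otimes W$, that is, $\widehat{x\cdot g}=\hat xg$.

\begin{lemma}\label{comm}
For $g\in A$, the operator $g^*\iota_w$ is a finite sum of operators
$\iota_{w'}g'^*$. Moreover,
\begin{equation}\label{zhat}
z^*\hat x=\widehat{z^*x}+\widehat{K_0x}\,z^*,\qquad x\in A\otimes W.
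\end{equation}
\end{lemma}

\pf Since $L^*$ is a morphism,
$(L^*\otimes1)\sigma_{W,A}=(1\otimes\sigma_{W,A})(\sigma_{W,V}\otimes1)
(1\otimes L^*)$. This proves the first claim for $g\in V$, hence for all $g$.
By the adjoint of (\ref{ext}), the $z$-component of $\sigma(w\otimes v)$ is
$\langle v,z\rangle K_0w$. So $z^*\iota_w=\iota_{K_0w}z^*$. Combine this with
(\ref{wick}). \eop

The invariant integral on the quantum domain is $\tr(\,\cdot\,\Gamma)$
\cite{SV2}. Accordingly, a {\sl square integrable section} is a linear map
$\varphi:A\to\mathcal H\otimes W$ such that $\varphi\Gamma^{1/2}$ is
Hilbert--Schmidt. These form a Hilbert space $L^2_\Lambda$. The {\sl Bergman
space} consists of those elements of $L^2_\Lambda$ which have the form $\hat
x$, with $x\in\prod_nA_n\otimes W$ a formal series. We identify $x$ with $\hat
x$. Put
\begin{equation}\label{C}
\xi=\Lambda+\rho-p\varpi,\qquad C(\Lambda)=\prod_{\beta\in
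R_n}\bigl(1-q^{2(\xi,\beta)}\bigr).
\end{equation}

\begin{proposition}\label{conv}
The Bergman space is nonzero iff $\lambda>p-1$. In that case it is the
orthogonal sum of the spaces $A_n\otimes W$, and
$\tr(\iota_{w'}^*\iota_w\Gamma)=C(\Lambda)^{-1}\langle w,w'\rangle$.
\end{proposition}

\pf The map $x\otimes g\mapsto x\cdot g$ is a morphism. Hence, for each $k$,
the nonnegative form $\tr_{A_k}(\hat x'^*\hat x\Gamma)$ on $A_n\otimes W$ is
invariant. For $n=0$ it is a multiple of the scalar product of $W$, and it can
be evaluated on a lowest vector $w_-$. By (\ref{ext}),
$\iota_{w_-}(g)=q^{\Lambda^\circ}g\otimes w_-$. The sum over $k$ is therefore
\begin{equation}\label{char}
\tr q^{2(\Lambda^\circ-\rho)}=\prod_{\beta\in R_n}\sum_{l\ge0}
q^{2l(\Lambda^\circ-\rho,\beta^\circ)}=\prod_{\beta\in
R_n}\sum_{l\ge0}q^{2l(\xi,\beta)} .
\end{equation}
The least of the numbers $(\xi,\beta)$ is $(\xi,\alpha_0)=\lambda-p+1$. So $W$
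is square integrable iff $\lambda>p-1$. Then so is $A\otimes W$, since $A$
acts by bounded operators.

Sections of different degrees are orthogonal. The square integrable elements
of $A_n\otimes W$ form a submodule, and by (\ref{zhat}) the operator $z^*$
preserves square integrability. By lemma \ref{low} ii), a nonzero Bergman
space contains $W$. \eop

For $\lambda>N-1$ and $\mathfrak g=\mathfrak{sl}_N$, the following definitions
generalize those of \cite{SSV}. Whenever $\lambda>p-1$, set
$(\varphi,\psi)=C(\Lambda)\tr(\psi^*\varphi\Gamma)$, and define
$\nu_\Lambda:\CD\to\End W$ by
$$\langle\nu_\Lambda(f)w,w'\rangle=(f\iota_w,\iota_{w'}).$$
This map is unital and completely positive. If $\mu=0$, then
$\iota_w=y^{\lambda/2}$ with $y=q^{2\varpi}$, and
$\nu_\Lambda(f)=C(\Lambda)\tr(fy^\lambda\Gamma)$.

\section{The kernels \boldmath$\cK_\Lambda$}

A {\sl kernel} is a formal series whose $n$-th term lies in $A_n^{\rm
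op}\otimes\bar A_n\otimes\End W$. We identify $f\otimes g^*\otimes T$ with the
operator $\langle\,\cdot\,,g\rangle f\otimes T$, so that kernels become the
degree preserving operators on $A\otimes W$. The product of kernels, written
with a dot, differs from the composition of operators. If the kernel $X$ is
scalar, then
\begin{equation}\label{kp}
X'\cdot X=(\mm\otimes1)(X\otimes X')(\mm^*\otimes1).
\end{equation}

Let $\Theta_\bm$ be the kernel of the projection onto $\cP_\bm$. Put
$\Theta(s)=\sum s^{|\bm|}\Theta_\bm$ and $\Theta=\Theta(1)$. Thus $\Theta$ is
the kernel of the identity operator, and
\begin{equation}\label{symbol}
\Theta\cdot\sum f_k\otimes g_k^*\quad\text{is the kernel of the
operator}\quad\sum f_kg_k^* .
\end{equation}
Let $S$ be the operator whose kernel is $\Theta^{-1}$. It is a morphism, so it
acts on $\cP_\bm$ as a scalar $(-1)^{|\bm|}s_\bm$. The next lemma is an
instance of the antimultiplicativity of a braided antipode \cite{Maj}.

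\begin{lemma}\label{S}
One has $S\mm=\mm\sigma(S\otimes S)$ and $s_\bm=\pm q^{\sum
m_i(m_i-1)}t^{-\delta(\bm)}$. Furthermore,
\begin{equation}\label{half}
\mm\sigma=\frac{s_\bn}{s_{\mathbf k}s_{\mathbf l}}\,\mm\qquad\text{as
maps}\quad\cP_{\mathbf k}\otimes\cP_{\mathbf l}\to\cP_\bn .
\end{equation}
\end{lemma}

\pf Write $\mm^*f=\sum f'\otimes f''$. The adjoint of (\ref{wick}) is
\begin{equation}\label{cop}
\mm^*(zf)=\sum zf'\otimes f''+\sum K_0f'\otimes zf''.
\end{equation}
By definition, $\sum f'Sf''$ is the constant term of $f$. In particular $S=-1$
on $V$. Applying this to $zf$ and to $f$, we get
$$\sum(K_0f')\bigl(S(zf'')+(K_0Sf'')z\bigr)=0 .$$
By induction on the degree, $S(zf)=-(K_0Sf)z$. This is the first formula on
$z\otimes A$. It extends to $V\otimes A$ by lemma \ref{low}, and then to
$A\otimes A$ because the product $\mm\sigma$ is associative. By induction $S$
is onto, so $s_\bm\ne0$, and (\ref{half}) follows.

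Each $\cP_\bn$ with $\bn\ne0$ lies in some $V\cP_\bm$, and then
$\bn=\bm+\be_i$. Use (\ref{half}) twice and compare with (\ref{mon}) and
(\ref{inv}). This gives $(s_\bn/s_\bm)^2=(q^{2m_i}t^{1-i})^2$. \eop

For every $\Lambda$ define
\begin{equation}\label{K}
\cK_\Lambda=\bigl(M_{A,W}(S\otimes1)\bigr)\cdot\Theta .
\end{equation}
This is a selfadjoint morphism, equal to the identity on $W$. Since
$M_{A_n,W}=u^nM_{A_n,W_\mu}$, it is a polynomial in $u$ in each degree. Define
an operator $E_0$ on $A\otimes W$ by $E_0x=zx-(K_0x)\cdot z$.

\begin{proposition}\label{rec}
$\cK_\Lambda\, z=E_0\,\cK_\Lambda$.
\end{proposition}

\pf Put $T=M_{A,W}(S\otimes1)$. The braiding axioms give
$$M_{A\otimes V,W}(\sigma_{V,A}\otimes1)=(1\otimes\sigma_{W,V})
(M_{A,W}\otimes1)\,\sigma_{V,A\otimes W}.$$
Apply $\mm\otimes1$ to the values of both sides on $z\otimes Sf\otimes w$. By
lemma \ref{S} and (\ref{ext}), the result is $T(zx)=-(K_0Tx)\cdot z$ for
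$x=f\otimes w$. Since $\cK_\Lambda x=\sum f'T(f''\otimes w)$, formula
(\ref{cop}) yields $\cK_\Lambda(zx)=z\cK_\Lambda x-(K_0\cK_\Lambda x)\cdot z$.
\eop

\section{The Bergman projection}

Given a linear map $\nu:\Pol\to\End W$ and a kernel $K=\sum f_k\otimes
g_k^*\otimes T_k$, put
$$\int K\,(f\otimes w)\,d\nu=\sum f_k\otimes T_k\,\nu(g_k^*f)w .$$
Call $K$ {\sl reproducing} for $\nu$ if this equals $f\otimes w$ for all $f\in
A$, $w\in W$. Comparing the homogeneous components, we see that this holds iff
$K$ is invertible as an operator and
\begin{equation}\label{gram}
\langle\nu(g^*f)w,w'\rangle=\langle K^{-1}(f\otimes w),g\otimes
w'\rangle,\qquad f,g\in A.
\end{equation}
As $\Pol=\bar AA$, there is at most one such $\nu$.

If $\nu=\nu_\Lambda$, the integral makes sense for every $\varphi\in
L^2_\Lambda$: replace $\nu(g^*f)w$ by the vector of $W$ whose scalar product
with $w'$ is $(\varphi,g\iota_{w'})$.

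\begin{theorem}\label{bergman}
For every irreducible quantum bounded symmetric domain and every $\Lambda$
with $\lambda>p-1$, the orthogonal projection of $L^2_\Lambda$ onto the
Bergman space is
$$P_\Lambda\varphi=\int\cK_\Lambda\,\varphi\,d\nu_\Lambda,\qquad\varphi\in
L^2_\Lambda .$$
\end{theorem}

\pf Define $G$ on $A\otimes W$ by $\langle Gx,x'\rangle=(x,x')$. By the proof
of proposition \ref{conv}, $G$ is a selfadjoint morphism equal to the identity
on $W$. Since $\Gamma z^*=q^2z^*\Gamma$, cyclicity of the trace gives
$(\varphi,\psi z)=q^2(\varphi z^*,\psi)$. Let $x'$ have weight $\eta$ and $x$
have weight $\eta+\alpha_0$. Then (\ref{zhat}) implies
\begin{align*}
(x,E_0x')&=(\hat x,z\hat x')-q^{(\alpha_0,\eta)}(\hat x,\hat x'z)\\
&=(z^*\hat x-q^{(\alpha_0,\eta+\alpha_0)}\hat xz^*,\hat x')=(z^*x,x').
\end{align*}
Thus $GE_0=zG$. By proposition \ref{rec}, the morphism $G\cK_\Lambda$ commutes
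with $z$. By lemma \ref{low}, $A\otimes W$ is generated from $W$ by $z$ and
$\Uk$. Hence $G\cK_\Lambda=1$. Finally, the integral in the statement equals
$\cK_\Lambda GP_\Lambda\varphi$ in each degree. \eop

\rem\label{rat} Fix $\mu$. By (\ref{gram}), $\nu_\Lambda(f)$ is a rational
function of $u$ for each $f\in\Pol$. We keep the same notation for its values
at $\lambda\le p-1$. For a given $\lambda$, the kernel $\cK_\Lambda$ is
reproducing for some $\nu$ iff all these functions are regular at $\lambda$.
In that case $\nu=\nu_\Lambda$.

\section{Polynomial kernels}

\begin{lemma}\label{fin}
If $-\Lambda^\circ$ is dominant integral for $\mathfrak g$, then $\cK_\Lambda$
has finitely many nonzero terms, and $(-1)^n\cK_\Lambda\ge0$ on $A_n\otimes
W$.
\end{lemma}

\pf By (\ref{wick}) and (\ref{zhat}), $z^*z=q^2zz^*+1$ and $z^*(x\cdot
z)=(z^*x)\cdot z+K_0x$. Hence $z^*E_0-q^2E_0z^*=1-K_0^2$. Put
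$F_0=(q-q^{-1})^{-1}K_0^{-1}z^*$. Then
$[E_0,F_0]=(K_0-K_0^{-1})/(q-q^{-1})$. For $i\ne0$ the vector $z$ is killed by
$F_i$, so $F_i$ commutes with the operators $z$ and $E_0$. The adjoint of
$[F_i,z]=0$ is $[E_i,F_0]=0$. Thus all relations of $U_q\mathfrak g$ hold on
$A\otimes W$, except possibly the Serre relations.

By proposition \ref{rec}, the image of $\cK_\Lambda$ is the module generated
by $1\otimes w_-$ under these operators. It is simple by lemma \ref{low} ii).
A simple lowest weight module is determined by its lowest weight, whether or
not the Serre relations are imposed. So this image is the finite dimensional
simple $U_q\mathfrak g$-module of lowest weight $\Lambda^\circ$.

Equip it with the Hermitian form $[\cK_\Lambda x,\cK_\Lambda
x']=(-1)^n\langle\cK_\Lambda x,x'\rangle$ in degree $n$. By proposition
\ref{rec}, the adjoint of $E_0$ is $-z^*=(q^{-1}-q)K_0F_0$. After a rescaling
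of $E_0$ and $F_0$, the form is invariant under the compact real form of
$U_q\mathfrak g$. It is positive on $W$, hence positive. \eop

For a dominant integral weight $\eta$ of $\mathfrak g$, let $Y_\eta$ be the
operator $q^{2\eta^\circ}$ on $A$. Thus $y=Y_\varpi$. The first claim below is
a counterpart of the local finiteness theorem of Joseph and Letzter \cite{JL}.
For related degenerations of $U_q\mathfrak g$ see \cite{DC}.

\begin{proposition}\label{Y}
i) $Y_\eta\in\Pol$.

ii) Let $W=W_\mu$. The formula
$\Phi(f)=\sigma_{W,A}^*(f\otimes1)\sigma_{W,A}$ defines a completely positive
map $\CD\to\End W\otimes\CD$ which takes $\Pol$ into $\End W\otimes\Pol$.
\end{proposition}

\pf i) Take $\Lambda=-\eta^\circ$. By (\ref{ext}), the diagonal entry of
$M_{A,W}$ at a highest vector of $W$ is $Y_\eta^{-1}$. The same entry of
$\cK_\Lambda$ is $\mm(1\otimes Y_\eta^{-1}S)\mm^*$, and it has finite rank by
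lemma \ref{fin}. Composing with $Y_\eta$, we find that $\mm(Y_\eta\otimes
S)\mm^*=\Theta^{-1}\cdot Y_\eta$ is a finite sum. Now apply (\ref{symbol}).

ii) The entries of $\Phi(f)$ are $\iota_{w'}^*f\iota_w$. As $\Phi(1)$ is a
morphism, its entries are the values of a morphism $W^*\otimes W\to\End A$.
The module $W^*\otimes W$ is generated by the product of a highest and a
lowest vector. That product is sent to $\iota_{w_-}^*\iota_{w_-}=Y_\mu$. Hence
all $\iota_{w'}^*\iota_w$ lie in $\Pol$, and $\sigma_{W,A}$ is bounded. By
lemma \ref{comm}, $\iota_{w'}^*fg^*\iota_w\in\Pol$ for $f,g\in A$. \eop

\section{The product formula}

\begin{proposition}\label{FK}
All $s_\bm$ are positive, and
$\cK_{\lambda\varpi}=\Theta(u)^{-1}\cdot\Theta=\sum_\bm(u)_\bm\Theta_\bm$ for
every $\lambda$.
\end{proposition}

\pf The first expression is (\ref{K}). It shows that $\cK_{\lambda\varpi}$
acts on $\cP_\bm$ as a polynomial $c_\bm(u)$ with leading term
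$(-u)^{|\bm|}s_\bm$. By lemma \ref{fin}, $(-1)^{|\bm|}c_\bm(q^{-2k})\ge0$ for
all $k\in\mathbb N$. So $s_\bm>0$.

By proposition \ref{rec} and lemma \ref{low},
$\cK_{\lambda\varpi}\mm=(\mm-u\,\mm\sigma)(1\otimes\cK_{\lambda\varpi})$ on
$V\otimes A$. If $\cP_\bn\subset V\cP_\bm$ and $\bn=\bm+\be_i$, then
(\ref{half}) gives $c_\bn(u)=c_\bm(u)(1-uq^{2m_i}t^{1-i})$. \eop

Put
$$\chi_k=\prod_{i=1}^k(t^{1-i}-q^2)\,\Theta_{(1^k)},\qquad
h(s)=1+\sum_{k=1}^r(-s)^k\chi_k .$$

\begin{theorem}\label{product}
The kernels $\Theta_\bm$, and in particular $\chi_1,\dots,\chi_r$, commute
with one another. One has $\Theta^{-1}=\prod_{j\ge0}h(q^{2j})$. Hence, for
every $\Lambda$,
$$\cK_\Lambda=\Bigl(M_{A,W}\prod_{j=0}^\infty h(q^{2j})\Bigr)\cdot
\Bigl(\prod_{j=0}^\infty h(q^{2j})\Bigr)^{-1},$$
where $M_{A,W}$ is composed with the first product as an operator. For line
bundles this reads
$\cK_{\lambda\varpi}=\prod_{j\ge0}h(q^{2(\lambda+j)})\cdot
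\bigl(\prod_{j\ge0}h(q^{2j})\bigr)^{-1}$.
\end{theorem}

\pf Let $\mm_{\mathbf{kl}}:\cP_{\mathbf k}\otimes\cP_{\mathbf l}\to\cP_\bn$ be
the multiplication followed by the projection. By (\ref{kp}), the coefficient
of $\Theta_\bn$ in $\Theta_{\mathbf l}\cdot\Theta_{\mathbf k}$ is
$\mm_{\mathbf{kl}}\mm_{\mathbf{kl}}^*$. Put $\epsilon=s_\bn/(s_{\mathbf
k}s_{\mathbf l})$. Since $\sigma^*=\sigma$, (\ref{half}) gives
$$\epsilon^2\mm_{\mathbf{kl}}\mm_{\mathbf{kl}}^*
=\mm_{\mathbf{lk}}\sigma\sigma^*\mm_{\mathbf{lk}}^*
=\epsilon^2\mm_{\mathbf{lk}}\mm_{\mathbf{lk}}^*,$$
which proves commutativity.

The number $(q^{-2})_\bm$ vanishes if $m_1>1$. Take $\lambda=-1$ in
proposition \ref{FK} and multiply the term of degree $n$ by $(q^2s)^n$. This
gives $\Theta(s)^{-1}\cdot\Theta(q^2s)=h(s)$. Iterate, noting that
$\Theta(q^{2j})\to1$ coefficientwise. \eop

\rem For $\mathfrak g=\mathfrak{sl}_N$ and $\mu=0$, theorems \ref{bergman} and
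\ref{product} recover theorem 9.1 and proposition 10.3 of \cite{SSV}.
Proposition \ref{FK} is the $q$-analogue of the expansion of Faraut and
Kor\'anyi \cite{FK}. It shows that $\cK_{\lambda\varpi}\ge0$ iff
$\lambda\in\{0,a/2,\dots,(r-1)a/2\}$ or $\lambda>(r-1)a/2$.

\section{Invariant polynomials}

Let $Z\subset\Pol$ be the subalgebra of invariants. An element $f\in Z$ acts
on $\cP_\bm$ as a scalar $f(\bm)$. We are going to show that these scalars are
symmetric polynomials in
$$x_i=x_i(\bm)=q^{2m_i}t^{r-i},\qquad i=1,\dots,r .$$
For square matrices the joint spectrum of the generators of $Z$ was found in
\cite{BKV}.

Consider $y_1=LL^*=\sum v_kv_k^*\in Z$. By (\ref{wick}) and lemma \ref{low}
i),
$$L^*\mm=(1\otimes\mm)\bigl(L^*\otimes1+(\sigma_{A,V}\otimes1)(1\otimes
L^*)\bigr).$$
Hence $y_1(fv)=y_1(f)v+\mm\sigma(f\otimes v)$ for $f\in A$, $v\in V$. Now
(\ref{half}) and induction on the degree give
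\begin{equation}\label{y1}
y_1(\bm)=\frac{t^{1-r}}{1-q^2}\sum_{i=1}^r(t^{r-i}-x_i).
\end{equation}

Let $L_i:V\otimes\cP_{\bn-\be_i}\to\cP_\bn$ be the component of $L$, and put
$b(\bn,i)=L_iL_i^*$. This scalar is taken to be zero if $\bn-\be_i$ is not a
partition. Clearly $\sum_ib(\bn,i)=y_1(\bn)$. We shall use the partial
fraction expansion
\begin{equation}\label{HL}
\sum_{k\ge0}g_ks^k\overset{\rm def}{=}\prod_{i=1}^r\frac{1-tx_is}{1-x_is}
=t^r+(1-t)\sum_{i=1}^r\frac{a_i}{1-x_is},\qquad
a_i=\prod_{k\ne i}\frac{x_i-tx_k}{x_i-x_k}.
\end{equation}

\begin{lemma}\label{pieri}
$b(\bn,i)=t^{1-r}(1-q^2)^{-1}(1-x_i)a_i$, evaluated at $x=x(\bn)$.
\end{lemma}

\pf Denote the right hand side by $B(\bn,i)$. It vanishes exactly when
$\bn-\be_i$ is not a partition. By (\ref{y1}) and (\ref{HL}),
$\sum_iB(\bn,i)=y_1(\bn)$. We use induction on $|\bn|$. It is enough to prove
that $b(\bn,k)B(\bn,i)=b(\bn,i)B(\bn,k)$ whenever $i<k$ and both $\bn-\be_i$,
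$\bn-\be_k$ are partitions.

Put $\bm=\bn-\be_i-\be_k$, $\epsilon_l=q^{2m_l}t^{1-l}$ and
$\zeta=\epsilon_i/\epsilon_k$. Then $\zeta\le q^2t$. The multiplication
$\Psi:V\otimes V\otimes\cP_\bm\to\cP_\bn$ splits as $\Psi_i+\Psi_k$, where
$\Psi_l$ passes through $V\otimes\cP_{\bm+\be_l}$. One has $\Psi_i\Psi_k^*=0$
and
$$N_i\overset{\rm def}{=}\Psi_i\Psi_i^*=b(\bn,k)\,b(\bn-\be_k,i).$$
Let $\sigma_1=\sigma_{V,V}\otimes1$ and $X=1\otimes M_{V,\cP_\bm}$, so that
$\sigma_1X\sigma_1=M_{V,V\otimes\cP_\bm}$. From (\ref{half}) we get
\begin{gather}
\Psi_iX=\epsilon_i^2\Psi_i,\qquad\Psi_i\sigma_1X\sigma_1=\epsilon_k^2\Psi_i,
\qquad\text{and the same with }i\leftrightarrow k,\label{r1}\\
\epsilon_k\Psi_i+\epsilon_i\Psi_k=(\epsilon_i\Psi_i+\epsilon_k\Psi_k)\sigma_1,
\label{r2}\\
\Psi(\sigma_1+q^2t^{-1}\sigma_1^{-1})=(q^2+t^{-1})\Psi .\label{r3}
\end{gather}
Here (\ref{r2}) is the identity
$\mm\sigma(1\otimes\mm)=\mm(1\otimes\mm\sigma)\sigma_1$, and (\ref{r3}) comes
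from $s_{(2)}=q^2$, $s_{(1,1)}=t^{-1}$.

Put $\theta_i=\Psi_i\sigma_1\Psi_i^*$ and $\theta=\Psi_k\sigma_1\Psi_i^*$, and
multiply the above relations by $\Psi_i^*$ on the right. Relation (\ref{r2})
gives $N_i=\zeta\theta_i+\theta$. So $\theta$ is real and symmetric in $i,k$.
Relations (\ref{r1}) give $\Psi_i\sigma_1^{-1}\Psi_i^*=\zeta^2\theta_i$ and
$\Psi_k\sigma_1^{-1}\Psi_i^*=\theta$. Then (\ref{r3}) becomes
$$(1+q^2t^{-1}\zeta^2)\theta_i+(1+q^2t^{-1})\theta=(q^2+t^{-1})N_i .$$
Eliminating $\theta_i$, we obtain
$$N_i=\theta\,\frac{(1-\zeta)(1-q^2t^{-1}\zeta)}{(1-q^2\zeta)(1-t^{-1}\zeta)}
=\theta\,\frac{B(\bn-\be_k,i)}{B(\bn,i)} .$$
By the induction hypothesis, $b(\bn,k)B(\bn,i)=\theta$. The same computation
with $i\leftrightarrow k$ and $\zeta\mapsto\zeta^{-1}$ gives
$b(\bn,i)B(\bn,k)=\theta$. No denominator vanishes, because $\zeta\le q^2t$.
\eop

\begin{proposition}\label{Z}
The functions $f(\bm)$, $f\in Z$, are exactly the symmetric polynomials in
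$x_1,\dots,x_r$.
\end{proposition}

\pf By (C), the spaces $\mathcal F_k=\sum_{n\le k}A\bar A_n$ form an algebra
filtration of $\Pol$. Put $Z_k=Z\cap\mathcal F_k$. By (\ref{symbol}), $Z_k$ is
spanned by the operators with kernels $\Theta\cdot\Theta_\bn$, $|\bn|\le k$.
So $\dim Z_k$ does not exceed the dimension of the space of symmetric
polynomials of degree at most $k$. It suffices to show that $Z_k$ contains all
these polynomials.

The element $L(1\otimes y_1^k)L^*\in Z_{k+1}$ has the eigenvalues
$$\sum_ib(\bn,i)\bigl(y_1(\bn)-q^{-2}t^{1-r}x_i\bigr)^k .$$
By induction on $k$, $\sum_ib(\bn,i)x_i^k\in Z_{k+1}$. For $k\ge1$ this sum is
a nonzero multiple of $g_k-g_{k+1}$, by lemma \ref{pieri} and (\ref{HL}). Also
$g_1\in Z_1$ by (\ref{y1}). Hence $g_k\in Z_k$ for all $k$. The homogeneous
polynomials $g_k$ generate all symmetric polynomials, since $\log\sum
g_ks^k=\sum_{k\ge1}(1-t^k)p_ks^k/k$, with $p_k$ the power sums. \eop

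\section{Integrals on the boundary}

Put $D(\bm)=\tr_{\cP_\bm}\Gamma$ and
$\tau_\bm(f)=D(\bm)^{-1}\tr_{\cP_\bm}(f\Gamma)$. The $\tau_\bm$ are invariant
states on $\CD$. For $f\in\Pol$ with invariant component $f^\natural\in Z$,
one has $\tau_\bm(f)=f^\natural(\bm)$. If $\lambda>p-1$, then
\begin{equation}\label{rad}
\nu_{\lambda\varpi}=C(\lambda\varpi)\sum_\bm u^{|\bm|}D(\bm)\,\tau_\bm .
\end{equation}

Let $P_\bm,Q_\bm$ be the Macdonald symmetric functions with parameters
$(q^2,t)$. Write $[\kappa]$ for the specialization
$p_k\mapsto(1-\kappa^k)/(1-t^k)$. In $l$ variables put
$x(\bm)=(q^{2m_i}t^{l-i})_{i\le l}$. We need the following formulae from
\cite[VI.4, VI.6]{M}, where $H_\bm,H'_\bm>0$ are the hook products:
\begin{gather*}
P_\bm[\kappa]=t^{\delta(\bm)}(\kappa)_\bm/H_\bm,\qquad
Q_\bm[\kappa]=t^{\delta(\bm)}(\kappa)_\bm/H'_\bm,\\
P_\bm[t^l]\,P_\bn(x(\bm))=P_\bn[t^l]\,P_\bm(x(\bn)),\qquad
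\sum_\bm P_\bm(x)Q_\bm[\kappa]=\prod_{i}\frac{(\kappa
x_i;q^2)_\infty}{(x_i;q^2)_\infty}.
\end{gather*}
Let $0<v<1$ and $0<\kappa<t^{l-1}$. Then the weights
$v^{|\bm|}P_\bm[t^l]Q_\bm[\kappa]$ on partitions with at most $l$ parts are
positive and summable. Denote by $\pi^l_{v,\kappa}$ the normalized measure.
The last two formulae give at once the $q$-Selberg integral of Kadell and
Kaneko (cf. \cite{Kan}):
\begin{equation}\label{sel}
\sum_\bm\pi^l_{v,\kappa}(\bm)\,P_\bn(x(\bm))=\frac{t^{\delta(\bn)}}{H_\bn}
\cdot\frac{(t^l)_\bn\,(vt^{l-1})_\bn}{(\kappa vt^{l-1})_\bn}.
\end{equation}
If $\bn$ has more than $l$ parts, both the left hand side and $(t^l)_\bn$
vanish.

From now on $\kappa=q^{2d/r}$.

\begin{lemma}\label{dim}
$D(\bm)=q^{-2(p-1)|\bm|}P_\bm[t^r]\,Q_\bm[\kappa]$.
\end{lemma}

\pf There are two product formulae for $\dim\cP_\bm$. One is Weyl's,
$$\prod_{\alpha\in R_c}
\frac{(\sum m_i\gamma_i+\rho_c,\alpha)}{(\rho_c,\alpha)}.$$
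By Moore's theorem on restricted roots, $(\sum m_i\gamma_i,\alpha)$ is $0$,
$m_i$, or $m_i-m_k$ with $i<k$. The other formula \cite{U,FK}, written with
rising factorials, is
$$\prod_i\frac{(\frac dr-\frac a2(i-1))^{\overline{m_i}}}{(1+\frac
a2(r-i))^{\overline{m_i}}}\ \prod_{i<k}\frac{m_i-m_k+\frac a2(k-i)}{\frac
a2(k-i)}\cdot\frac{(\frac a2(k-i+1))^{\overline{m_i-m_k}}}{(1+\frac
a2(k-i-1))^{\overline{m_i-m_k}}}.$$
Each of them writes $\dim\cP_{\bm+\be_j}/\dim\cP_\bm$ as a quotient of
products of factors $m_i+c$ and $m_i-m_k+c$, $i<k$. By unique factorization,
the factors agree after cancellation. Hence the two formulae remain equal when
every factor $\ell$ is replaced by $1-q^{2\ell}$. The first then becomes
$q^{2(\rho,\sum m_i\gamma_i)}D(\bm)$, by Weyl's character formula. The second
becomes $t^{-2\delta(\bm)}P_\bm[t^r]Q_\bm[\kappa]$, on writing $H_\bm$ and
$H'_\bm$ row by row. It remains to use (\ref{inv}). \eop

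Thus the measure in (\ref{rad}) is $\pi^r_{v,\kappa}$ with
$v=q^{2(\lambda-p+1)}$. By (\ref{inv}), $\kappa vt^{r-1}=u$. Regarding $P_\bn$
as an element of $Z$, we get
\begin{equation}\label{mom}
\nu_{\lambda\varpi}(P_\bn)=\frac{t^{\delta(\bn)}}{H_\bn}\cdot
\frac{(t^r)_\bn\,(u/\kappa)_\bn}{(u)_\bn}.
\end{equation}
Since $y$ is proportional to $P_{(1^r)}=x_1\cdots x_r$, in particular
\begin{equation}\label{nuy}
\frac{C(\lambda\varpi)}{C((\lambda+1)\varpi)}=\nu_{\lambda\varpi}(y)=
\prod_{i=1}^r\frac{1-u\kappa^{-1}t^{1-i}}{1-ut^{1-i}} .
\end{equation}
The numerator on the right vanishes at the points
$$\lambda_j=p-1-(j-1)a/2,\qquad j=1,\dots,r .$$

Consider the subdiagram of the Dynkin diagram formed by the node 0 and the
nodes on which $\mu$ vanishes. Let $J_\Lambda$ be its connected component
containing 0. It determines an irreducible bounded symmetric domain, whose
rank we denote by $r_\Lambda$. The noncompact roots of $J_\Lambda$ are the
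$\beta\in R_n$ with $(\mu,\beta)=0$. Its strongly orthogonal sequence,
starting from $\alpha_0$, is $\gamma_1^\circ,\dots,\gamma_{r_\Lambda}^\circ$.
If $r_\Lambda\ge2$, its multiplicity is again
$(\rho,\gamma_2^\circ-\gamma_1^\circ)=a$.

\begin{proposition}\label{suff}
If $\lambda=\lambda_j$ and $1\le j\le r_\Lambda$, then $\nu_\Lambda$ is
regular at $\lambda$ and extends to a completely positive map on $\CD$.
\end{proposition}

\pf First let $\mu=0$, and put $l=r-j$. For a partition $\bm$ with at most $l$
parts, proposition \ref{Z} shows that the limit
$$\tau_{\infty,\bm}(f)=\lim_{k\to\infty}\tau_{(k^j,\bm)}(f)=
f^\natural(0,\dots,0,q^{2m_1}t^{l-1},\dots,q^{2m_l})$$
exists for $f\in\Pol$. It therefore defines a state on $\CD$.

At $\lambda=\lambda_j$ one has $u=\kappa t^l$. By (\ref{inv}), $\kappa\le
q^2t^{r-1}$, so all $(u)_\bn$ are positive. Since
$\nu_{\lambda\varpi}(f)=\nu_{\lambda\varpi}(f^\natural)$, regularity follows
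from (\ref{mom}). Put $v'=t^{j+1}$ and $\kappa'=\kappa t^{-j}<t^{l-1}$. Then
$v't^{l-1}=t^r$ and $\kappa'v't^{l-1}=u$. So (\ref{sel}) with the parameters
$l,v',\kappa'$ agrees with (\ref{mom}) for all $\bn$. Consequently
\begin{equation}\label{bd}
\nu_{\lambda_j\varpi}=\sum_\bm\pi^l_{v',\kappa'}(\bm)\,\tau_{\infty,\bm},
\end{equation}
and this is a state.

Now let $\mu$ be arbitrary. The maps $\iota_w$ for $W_\Lambda$ are those for
$W_\mu$ multiplied on the right by $y^{\lambda/2}$. So for $\lambda>p-1$, and
hence identically in $u$,
\begin{equation}\label{tw}
({\rm id}\otimes\nu_{\lambda\varpi})\Phi(f)=\nu_{\lambda\varpi}(Y_\mu)\,
\nu_\Lambda(f),\qquad f\in\Pol .
\end{equation}
At $\lambda_j$ the left hand side is regular and completely positive, by
proposition \ref{Y} and (\ref{bd}). It remains to check that
$\nu_{\lambda_j\varpi}(Y_\mu)>0$.

As $j\le r_\Lambda$, one has $(\mu^\circ,\gamma_i)=0$ for $i\le j$. Hence
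$Y_\mu$ fixes the highest vector of $\cP_{(k^j)}$. Keep only the contribution
of this vector to the trace, and use Weyl's formula for $D$. This gives
$$\tau_{(k^j)}(Y_\mu)\ge\prod_{\alpha\in
R_c}\bigl(1-q^{2(\rho_c,\alpha)}\bigr)>0$$
for all $k$. So the term $\bm=0$ of (\ref{bd}) is positive on $Y_\mu$. \eop

\section{The range of the reproducing formula}

By a {\sl positive integral} we mean a completely positive map $\CD\to\End W$.
No invariance is required. Put
$$N(\xi)={\rm card}\{\beta\in R_n|\;(\xi,\beta)=0\}.$$

\begin{lemma}\label{nec}
Let $\lambda\le p-1$, and suppose that $\cK_\Lambda$ is reproducing for a
positive integral. Then the weight $\xi$ of (\ref{C}) has the following
properties.

(a) $N(\xi)>0$.

(b) If a dominant integral weight $\eta$ satisfies $(\eta,\beta)>0$ for some
$\beta\in R_n$ with $(\xi,\beta)=0$, then $N(\xi+\eta)<N(\xi)$.

(c) If $\beta\in R_n$ and $W_{\Lambda+\beta}$ occurs in $V\otimes W_\Lambda$,
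then $2(\xi,\beta)+(\beta,\beta)>0$.
\end{lemma}

\pf By remark \ref{rat}, the integral is $\nu_\Lambda$. For a unit lowest
vector $w_-$, the functional $\phi=\langle\nu_\Lambda(\cdot)w_-,w_-\rangle$ is
a state. By (\ref{char}),
$$\phi(Y_\eta)=C(\Lambda)/C(\Lambda+\eta),$$
the quotient being understood as a rational function of $u$. Its order of
vanishing at the given $\lambda$ is $N(\xi)-N(\xi+\eta)$.

(a) Suppose that $N(\xi)=0$. Then $C(\Lambda)\ne0$ and $(\xi,\alpha_0)<0$. The
spectrum of $y$ consists of $0$ and the points $q^{2n}$. Let $\pi_n$ be the
mass of $q^{2n}$ in the state $\phi$. Taking $\eta=k\varpi$, we find that
$$\sum_{n\ge0}\pi_ns^n=C(\Lambda)\prod_{\beta\in
R_n}\bigl(1-q^{2(\xi,\beta)}s\bigr)^{-1}$$
at $s=q^{2k}$ for all large $k$, hence identically. The left hand side is
holomorphic for $|s|<1$, while the right hand side has a pole at
$q^{-2(\xi,\alpha_0)}<1$. This is a contradiction.

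(b) For large $k$ one has $N(\xi+k\eta)<N(\xi)$, so $\phi(Y_\eta^k)=0$. Since
$Y_\eta\ge0$, this forces $\phi(Y_\eta)=0$.

(c) By (\ref{gram}), $\cK_\Lambda$ is positive and invertible. On $V\otimes W$
it equals $1-M_{V,W}$. By (\ref{mon}) and (\ref{inv}), $M_{V,W}$ acts on
$W_{\Lambda+\beta}$ as $q^{2(\xi,\beta)+(\beta,\beta)}$. \eop

\begin{theorem}\label{range}
For every irreducible quantum bounded symmetric domain and every $\Lambda$,
the kernel $\cK_\Lambda$ is reproducing for a positive integral if and only if
$$\lambda>p-1\qquad\text{or}\qquad\lambda=p-1-(j-1)a/2\quad\text{with}\quad
1\le j\le r_\Lambda .$$
The integral is unique. In the second case it is given by (\ref{bd}) and
(\ref{tw}).
\end{theorem}

\pf Sufficiency and uniqueness follow from theorem \ref{bergman}, proposition
\ref{suff} and remark \ref{rat}.

Conversely, suppose that the integral exists and $\lambda\le p-1$. It is
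proved in the appendix that, under (a)--(c), every $\beta\in R_n$ orthogonal
to $\xi$ is a root of $J_\Lambda$. Mark with a prime the objects related to
the domain of $J_\Lambda$. Then $N'(\xi)=N(\xi)$, and (b) gives
$$N'(\xi+\varpi)\le N(\xi+\varpi)<N'(\xi).$$
For the noncompact roots of $J_\Lambda$ one has
$(\xi,\beta)=\lambda-p+(\rho,\beta)$. These are the exponents in (\ref{C}) for
the smaller domain and the line bundle with parameter
$\lambda'=\lambda-p+p'$. Thus the function (\ref{nuy}) of the smaller domain
vanishes at $\lambda'$. Hence $\lambda'=p'-1-(j-1)a'/2$ with $1\le j\le
r_\Lambda$. If $j\ge2$, then $a'=a$. So $\lambda=\lambda_j$. \eop

\rem For line bundles $r_\Lambda=r$, and the range is
$$\{d/r,\ d/r+a/2,\ \dots,\ p-1\}\cup(p-1,\infty).$$
For the $m\times n$ matrix ball, $m\le n$, this adds the points
$n,n+1,\dots,m+n-1$ to the half-line of \cite{SSV} and shows that nothing else
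can be added. The point $n$ corresponds to the Cauchy--Szeg\"o formula of
\cite{V2}. For the domain of type $E_7$ the discrete points are $9$, $13$ and
$17$.

\section*{Appendix. Noncompact roots orthogonal to \boldmath$\xi$}

{\bf Proposition A.1.} {\it If $\xi=\Lambda+\rho-p\varpi$ has the properties
(b) and (c) of lemma \ref{nec}, then every $\beta\in R_n$ with $(\xi,\beta)=0$
is a root of $J_\Lambda$.}

\smallskip

\pf Call $\beta\in R_n$ a {\sl zero} if $(\xi,\beta)=0$. Call it {\sl inner}
if it is a root of $J_\Lambda$, and {\sl outer} otherwise. Assume that there
is an outer zero. Then $J_\Lambda$ is a proper subdiagram. Since
$\langle\xi,\alpha_i^\vee\rangle\in\mathbb N$ for $i\ne0$, the number
$(\xi,\beta)$ increases strictly with $\beta$. So $(\xi,\alpha_0)<0$.

The long roots in $R_n$ are the extremal weights of $V$. If $\beta$ is long
and $\Lambda+\beta$ is $\mathfrak k$-dominant, then $W_{\Lambda+\beta}$ occurs
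in $V\otimes W$, and (c) gives
$$(\xi,\beta)>-1.\eqno(A.1)$$
Let $\beta_*$ be the highest inner root; it is long. In each case we shall
contradict (A.1) or find a weight $\eta$ which violates (b).

If $\mathfrak g$ is simply laced, then
$$(\xi,\beta)=\hgt\beta+(\mu,\beta)-h,\qquad h=p-\lambda\in\mathbb Z .$$
An outer zero has height less than $h$, so $h\ge3$. The weight
$\Lambda+\beta_*$ is $\mathfrak k$-dominant. Hence $(\xi,\beta_*)\ge0$, that
is, $h\le\hgt\beta_*$.

\smallskip

{\sl 1. $\mathfrak g$ is simply laced and $J_\Lambda$ is a chain ending at the
node 0.} There is one inner root $\beta_l$ of each height $l\le\hgt\beta_*$,
and $\beta_h$ is a zero. Let $\eta$ be the fundamental weight of the last node
of $\beta_{h-1}$. An outer root containing this node has height at least $h$,
so it is not a zero. Thus adding $\eta$ destroys only the zero $\beta_h$, and
it creates the zero $\beta_{h-1}$. This violates (b).

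This case covers the quadrics of type $D_n$.

\smallskip

{\sl 2. Types $E_6$ and $E_7$.} If $J_\Lambda$ is not a chain, it has type
$D_{k+1}$, with $k=4$ and $k=5$ respectively. The inner roots have heights
$1,\dots,2k-1$, and two of them have height $k$. The outer roots have heights
greater than $k$. So $k<h\le2k-1$, and $\eta=(h-k)\varpi$ gives
$N(\xi+\eta)\ge2$.

It suffices to show that $N(\xi)\le2$. The zeros are pairwise orthogonal,
since otherwise a difference of two of them would be a compact root orthogonal
to $\xi$. So $N(\xi)\le r$, which settles $E_6$. In $E_7$, three orthogonal
roots from $R_n$ add up to $2\varpi$, whose height is 27. But every zero has
height at most $h\le9$, and an outer zero has height less than $h$.

\smallskip

{\sl 3. Type $A$.} Index $R_n$ by pairs $(i,l)$, with $\alpha_0=(1,1)$. Then
$(\xi,\beta_{il})=\xi_i+\xi'_l$ for two strictly increasing sequences of
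integers. Let $\xi_1,\dots,\xi_k$ and $\xi'_1,\dots,\xi'_{k'}$ be their
longest initial runs of consecutive integers. The inner roots are those with
$i\le k$ and $l\le k'$.

By symmetry we may assume that an outer zero has $i>k$. Then
$\xi_k+\xi'_1\le-2$, while $\xi_k+\xi'_{k'}\ge0$. So the set $X=\{\xi'_l\}$
contains $c=-\xi_k-1$ and $c+1$. Let $\eta$ add 1 to all $\xi'_l\ge c$. In the
affected columns the zeros lie in the rows $i\le k$. There are
$|X\cap[c+1,c+k]|\ge1$ of them before the shift and $|X\cap[c,c+k-1]|$ after
it. The second number is not smaller, which violates (b).

\smallskip

{\sl 4. Type $C_n$, and type $D_n$ with 0 a spin node.} Here $R_n$ consists of
the roots $e_i+e_l$, with $i\le l$ for $C_n$ and $i<l$ for $D_n$. Number the
coordinates so that $\xi=\sum\xi_ie_i$ with $\xi_1<\dots<\xi_n$. These are all
integers or all half-integers. Put $X=\{\xi_i\}$. The zeros correspond to the
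$v\in X$ with $-v\in X$ and $v\ge0$ (for $D_n$, $v>0$).

Let $\xi_1,\dots,\xi_k$ be the longest initial run with unit steps, and let
$g=\xi_k+1$ be the first gap. For $D_n$ we may assume $k\ge4$ by case 1, and
then $2\xi_k-1=(\xi,\beta_*)\ge0$ gives $g>1$. The inner roots are those with
$i,l\le k$. So an outer zero $v$ satisfies $g+1\le v\le-\xi_1$. Let $\eta_c$
be the dominant weight that adds 1 to all $\xi_i\ge c$.

Suppose that $g\ge0$, and take $c=-g-1$. The set $X$ contains all negative
elements of $\xi_1+\mathbb Z_+$, so $N(\xi)=|X\cap[0,-\xi_1]|$. After the
shift, the only one of these negative elements that is missing is $c$, and
$-c=g+1$ is missing too. Hence $N(\xi+\eta_c)=|X\cap[-1,-\xi_1-1]|$. (For
$D_n$ both intervals are open on the left.) The second set gains one element
and loses at most one, which violates (b).

Suppose that $g<0$, so that the type is $C_n$. If $g+1\notin X$, then
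$\Lambda+2e_k$ is $\mathfrak k$-dominant, and $(\xi,2e_k)=\xi_k<-1$
contradicts (A.1). So a second run starts at $g+1$; let it end at $\xi_l$. By
the Pieri rule, $W_{\Lambda+e_k+e_l}$ occurs in $V\otimes W$. Now (c) gives
$\xi_k+\xi_l\ge0$, that is, $\xi_l\ge1-g$.

Take $c=-g$. Both $c$ and $c+1$ lie in $X$, and $-c$ does not. The shift by
$\eta_c$ fixes the elements below $c$. It replaces
$|X\cap[c+1,-\xi_1]|\ge1$ zeros by $|X\cap[c,-\xi_1-1]|$ zeros. The second
number is not smaller, which violates (b).

\smallskip

{\sl 5. Type $B_n$.} Use the standard coordinates, with $\alpha_0=e_1-e_2$.
The set $R_n=\{e_1\pm e_i,\ e_1\}$ is a chain, so $N(\xi)=1$. If
$(\xi,\alpha_0)\in\mathbb Z$, then $\eta=-(\xi,\alpha_0)\varpi$ violates (b).

Otherwise the zero is $e_1$, and $(\xi,e_n)\notin\mathbb Z$. Hence
$\langle\mu,e_n^\vee\rangle$ is even. Let $\alpha$ be the simple root outside
$J_\Lambda$ adjacent to it. Whether $\alpha$ is long or equal to $e_n$, the
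weight $\Lambda+\beta_*$ is $\mathfrak k$-dominant and $(\xi,\alpha)\ge1$. By
(A.1), $(\xi,\beta_*+\alpha)>0$. Since $\beta_*+\alpha$ is the lowest outer
root, there is no outer zero. \eop

\end{document}
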